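\documentclass[10pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\title{The $A_\infty$ operad and the necks of a bordered surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\open}{\overline{\mathcal N}}
\newcommand{\Teich}{\overline{\mathcal T}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\Atop}{A_\infty^{top}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{introtheorem}{Theorem}

\begin{document}

\begin{abstract}
Costello showed that the moduli spaces of Riemann surfaces with nodal boundary form a modular operad which is homotopy equivalent to the modular envelope of the $A_\infty$ cyclic operad. We give a short proof by writing down a homotopy inverse. A formula singles out some disjoint geodesic arcs on each surface, and stretching them all at once breaks the surface into discs. The stretching commutes with gluing, so the inverse and the homotopies respect the operad structure.
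\end{abstract}
\maketitle

\section{Introduction}

Ribbon graphs link the moduli space of curves to homotopy associative algebras. By the work of Harer, Mumford and Thurston \cite{harer} and of Penner \cite{penner}, they describe the homotopy type of moduli space. Kontsevich \cite{kontsevich} used this description to turn $A_\infty$ algebras into cohomology classes.

Costello \cite{cos1} explained the link in terms of operads. Let $\open$ be the modular operad of stable Riemann surfaces with boundary, with marked points and nodes on the boundary. Discs and trees of discs form a cyclic suboperad $\Atop$, which is Stasheff's operad of associahedra. Its modular envelope $\Mod(\Atop)$ is the modular operad that it generates freely. This note gives a new proof of the main theorem of \cite{cos1}, in the following form.

\begin{introtheorem}
The natural map $\Mod(\Atop) \to \open$ of modular operads in orbispaces is a homotopy equivalence. The homotopy inverse and both homotopies can be chosen to consist of maps of modular operads.
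\end{introtheorem}

The envelope is the locus $D \subset \open$ of surfaces whose irreducible components are discs. So the problem is to deform every surface, continuously, into one made of discs.

There are two established approaches. Costello pushes the boundary of a hyperbolic surface inwards until it touches itself. This reaches the boundary of moduli space, but in general not $D$. The complete argument \cite{cos2} also needs a fibration to remove the marked points, a separate treatment of the annulus, and an induction on dimension using a simplicial resolution of the boundary. It yields a weak homotopy equivalence. (That paper also allows interior marked points, which we do not consider.) Giansiracusa \cite{gian} proves a version for mapping class groups by comparing homotopy colimits. His proof rests on the contractibility of the arc complex \cite{harer, hatcher}, and one returns to moduli spaces through the contractibility of Teichm\"uller space.

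The proof given here uses none of these steps, and reaches $D$ in one move. For boundary geodesics $\lambda, \mu$ of the universal cover of a surface, put $q(\lambda,\mu) = \cosh^2 \frac12 d(\lambda,\mu)$. Give their common perpendicular the weight
$$
w = \min_{\nu \ne \lambda, \mu} \bigl( q(\lambda,\nu) + q(\nu,\mu) - q(\lambda,\mu) \bigr),
$$
where $\nu$ runs over the other boundary geodesics. The arcs with $w > 0$ are disjoint, and those with $w \ge 1$ already cut the surface into discs. Each of these facts takes a few lines to prove. Now insert a flat strip along every arc of positive weight, and let the strips grow so that those with $w \ge 1$ become infinitely long at time $1$. This is the homotopy. It is the same for all surfaces, smooth or nodal, with or without marked points. Apart from elementary hyperbolic geometry and surface topology, we need only the standard description of convergence in moduli space, for which we quote \cite{mondello}.

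Several ingredients are borrowed. The locus $D$, and the idea of using hyperbolic distance from the boundary, are Costello's. The condition $w > 0$ is a hyperbolic form of the one defining the Gabriel graph of a set of points in the plane \cite{gabriel}. Our argument for $w \ge 1$ adapts the usual proof that the relative neighbourhood graph \cite{toussaint} is connected. The arcs of positive weight are among those dual to the spine of the surface \cite{be, mondello2}, although we do not use the spine or the cell decomposition it defines. Inserting strips is Thurston's grafting, applied to the double; for related continuity results see \cite{hensel, bll}.

\section{Modular operads and the modular envelope}

We use the conventions of \cite{cos1} for the cyclic and modular operads of Getzler and Kapranov \cite{gk}. A cyclic operad $P$ has a space $P(I)$ for each finite set $I$ with at least three elements. If $\gamma$ is a graph whose vertices are at least trivalent, put
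$$
P(\gamma) = \prod_{v} P(H(v)),
$$
where $H(v)$ is the set of half-edges at the vertex $v$. The operad structure gives a map $P(\gamma) \to P(\gamma')$ for each isomorphism $\gamma \to \gamma'$ and each contraction of a subforest. In a modular operad $P(I)$ is defined for all finite sets $I$, and any set of edges may be contracted.

The modular envelope $\Mod$ is the left adjoint of the forgetful functor from modular to cyclic operads. It is a left Kan extension, so
\begin{equation} \label{colimit}
\Mod(P)(I) = \colim_{\gamma} P(\gamma).
\end{equation}
Here $\gamma$ runs over the connected graphs with tails $I$ and all vertices at least trivalent, and the morphisms are generated by isomorphisms and contractions of subforests. As in \cite{cos1}, the colimit is formed in orbispaces: the spaces are glued in the usual way, and quotients by automorphisms of graphs are orbispace quotients.

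\section{The open TCFT operad and its suboperad of discs}

\subsection{Recollections on surfaces with nodal boundary}

By a \emph{surface} $\Sigma$ we mean a compact connected Riemann surface with non-empty boundary, possibly with nodes on the boundary. It carries distinct marked points on the smooth part of the boundary, labelled by a finite set $I$. Its double is required to be a stable pointed curve. As in \cite{cos1, cos2}, this excludes the annulus without marked points. The \emph{irreducible components} of $\Sigma$ are the components of its normalization.

Let $\Sigma^\circ$ be the complement of the nodes and marked points. Uniformizing the double gives $\Sigma^\circ$ a canonical complete hyperbolic metric with finite area and geodesic boundary. The universal cover of a component of $\Sigma^\circ$ is a convex region in the hyperbolic plane. It is bounded by a locally finite family of at least three disjoint complete geodesics, which we call its \emph{sides}.

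Two sides at positive distance have a unique common perpendicular. Its image in $\Sigma^\circ$ is called an \emph{orthogeodesic}. Orthogeodesics double to closed geodesics, so only finitely many have length below any given bound.

Let $S$ be a compact oriented topological surface underlying a smooth $\Sigma$. An \emph{arc system} is a set of disjoint embedded arcs in $S$ with ends on $\partial S \setminus I$, taken up to isotopy. No two of the arcs may be isotopic, and none may cut off a disc with fewer than two marked points. Arc systems are finite, and may be empty. An arc system \emph{fills} if it cuts $S$ into discs.

A \emph{marking} of a surface $\Sigma$ is a map $f : S \to \Sigma$, up to isotopy of $S$, which respects the marked points, collapses the arcs of an arc system to the nodes, and is an oriented homeomorphism elsewhere. Using $f$, we regard the nodes and the simple orthogeodesics of $\Sigma$ as arcs in $S$. If an arc system contains all the nodes, its remaining arcs are represented by unique orthogeodesics, which are simple and disjoint.

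Let $\Teich(S)$ be the space of surfaces with a marking, topologized as a subspace of the augmented Teichm\"uller space of the double. It is a manifold with corners. If $\Gamma(S)$ is the mapping class group, the orbispace $\Teich(S)/\Gamma(S)$ is the moduli space of surfaces of type $S$ (see \cite{liu, hk}). There are no Dehn twists about arcs, so the stabilizer of a point is just its automorphism group.

We need two standard facts about convergence in $\Teich(S)$. A map from a subset of $\Sigma^\circ$ to $\Sigma_k^\circ$ is \emph{compatible with the markings} if it equals $f_k \circ f^{-1}$ for some representatives $f, f_k$ of the markings.

\begin{enumerate}
\item[(T1)]
Let $\Sigma_k \to \Sigma$, and let $\Delta$ be a maximal arc system containing the nodes of $\Sigma$. For large $k$, every node of $\Sigma_k$ is a node of $\Sigma$. The lengths of the arcs of $\Delta$ converge, a node having length $0$. There are homeomorphisms $\phi_k$ from $\Sigma^\circ$ onto the complement in $\Sigma_k^\circ$ of the orthogeodesics which are collapsed in $\Sigma$. They are compatible with the markings, they take the other arcs of $\Delta$ to their counterparts at constant speed, and their local bi-Lipschitz constants tend to $1$ uniformly on compact sets.

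\item[(T2)]
Conversely, let $\psi_k$ be embeddings of subsets of $\Sigma^\circ$ into $\Sigma_k^\circ$, compatible with the markings. Suppose that on each compact subset of $\Sigma^\circ$ they are eventually defined and quasiconformal, with dilatation tending to $1$. Then $\Sigma_k \to \Sigma$.
\end{enumerate}

For (T1), note that $\Delta$ cuts the surfaces into right-angled hexagons, in which a node or marked point counts as an edge of length $0$. These double to a pants decomposition with zero twists. So convergence in Fenchel--Nielsen coordinates is convergence of the hexagons, and $\phi_k$ is made of the standard maps between hexagons \cite[\S 4]{mondello}. Fact (T2) is \cite[Theorem 6.1, (5)$\Rightarrow$(1)]{mondello}, applied to the doubles.

\subsection{The operad of surfaces}

Put
$$
\open(I) = \coprod_S \Teich(S)/\Gamma(S),
$$
with one $S$ for each topological type with marked points $I$. This is the union over $g$ and $n$ of the spaces $\open_{g,n,I}$ of \cite{cos1}. Joining marked points in pairs to make nodes turns $\open$ into a modular operad, the operad of open topological conformal field theory (TCFT).

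The components for which $S$ is a disc form the cyclic operad $\Atop$. Its inclusion in $\open$ induces a map of modular operads
$$
\Phi : \Mod(\Atop) \to \open .
$$
The image lies in the modular suboperad $D \subset \open$ of surfaces whose irreducible components are all discs.

There is a homological test for lying in $D$. Put
$$
h(\Sigma) = H_1(\Sigma, \partial \Sigma; \Z/2).
$$
This is the direct sum of the corresponding groups for the irreducible components. A component of genus $g$ with $n \ge 1$ boundary circles contributes $2g + n - 1$ to the dimension. Hence
\begin{equation} \label{test}
\Sigma \in D \iff h(\Sigma) = 0 .
\end{equation}
Collapsing disjoint arcs $a_i$ to nodes replaces $h(\Sigma)$ by $H_1(\Sigma, \partial\Sigma \cup \bigcup a_i; \Z/2)$. By the exact sequence of the triple, this is the quotient of $h(\Sigma)$ by the classes of the $a_i$.

\subsection{The homotopy equivalence}

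\begin{theorem} \label{main}
There is a map of orbispace modular operads $\Psi : \open \to \Mod(\Atop)$ such that $\Phi\Psi$ and $\Psi\Phi$ are homotopic to the identity through maps of modular operads.
\end{theorem}

The components of $\Atop(I)$ are associahedra \cite{devadoss}, and their cellular chains form the algebraic operad $A_\infty^{alg}$. So $\Mod(\Atop)(I)$ has one orbi-cell for each connected ribbon graph with tails $I$ and all vertices at least trivalent. Taking cellular chains gives the usual consequence.

\begin{corollary}
The ribbon graph complex $\Mod(A_\infty^{alg} \otimes \Q)(I)$ computes the rational homology of $\open(I)$.
\end{corollary}

The theorem follows from two propositions, by taking $\Psi = \Phi^{-1} R_1$.

\begin{proposition} \label{envelope}
$\Phi$ is an isomorphism from $\Mod(\Atop)$ onto $D$.
\end{proposition}

\begin{proposition} \label{stretch}
There is a homotopy $R_t : \open \to \open$, $0 \le t \le 1$, of maps of modular operads, such that $R_0$ is the identity, $R_t(D) \subset D$ for all $t$, and $R_1(\open) \subset D$.
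\end{proposition}

The first, which is observed in \cite{cos1}, only unwinds the definitions.

\begin{proof}[Proof of Proposition \ref{envelope}]
A point of $\Atop(\gamma)$ amounts to three things: a surface $\Sigma \in D(I)$; a set $C$ of its nodes, such that separating them leaves trees of discs; and an identification of $\gamma$ with the graph having these trees as vertices and $C$ as edges. In \eqref{colimit}, the isomorphisms act simply transitively on the identifications, and the contractions remove nodes from $C$.

Pull the diagram back to $\Teich(S)$. Then $C$ becomes an arc system, and the condition on $C$ is that it fills. So the diagram becomes equivalent to the diagram of closed sets
$$
D_C = \{ \Sigma \in \Teich(S) \mid \text{every arc of $C$ is a node of } \Sigma \}, \qquad C \text{ filling},
$$
with the inclusions $D_{C'} \subset D_C$ for $C' \supset C$. These sets cover the preimage $\widetilde D$ of $D(I)$. The cover is locally finite, because a surface near $\Sigma$ has its nodes among those of $\Sigma$. For each $\Sigma \in \widetilde D$ there is a largest $C$ with $\Sigma \in D_C$, namely the set of all its nodes. So all the copies of $\Sigma$ are identified in the colimit, and in only one way. Thus the colimit is $\widetilde D$, and dividing by $\Gamma(S)$ gives the result.
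\end{proof}

The rest of the paper proves Proposition \ref{stretch}. We find the necks of a surface, stretch them, and check that the result varies continuously.

For two sides $\lambda, \mu$ of the universal cover of a component of $\Sigma^\circ$, put
$$
q(\lambda,\mu) = \cosh^2 \tfrac12 d(\lambda,\mu) = \tfrac12 \bigl( 1 + \cosh d(\lambda,\mu) \bigr) \ \ge 1 .
$$

\begin{definition}
Let $a$ be an orthogeodesic, with a lift joining the sides $\lambda$ and $\mu$. Its \emph{weight} is
$$
w(a) = \min_{\nu \ne \lambda, \mu} \bigl( q(\lambda,\nu) + q(\nu,\mu) - q(\lambda,\mu) \bigr).
$$
We call $a$ a \emph{neck} if $w(a) > 0$.
\end{definition}

The weight has a geometric meaning. Let the lift have length $2r$ and midpoint $m$. In the hyperboloid model, let $e_\nu$ be the inward unit normal vector of the side $\nu$. Then $\langle m, e_\nu \rangle = \sinh d(m,\nu)$, and $\langle e_\lambda, e_\nu \rangle = -\cosh d(\lambda,\nu)$ for distinct sides. In suitable coordinates $m = (1,0,0)$ and $e_\lambda, e_\mu = (-\sinh r, \pm\cosh r, 0)$, so $e_\lambda + e_\mu = -2 (\sinh r)\, m$. Pairing this with $e_\nu$ gives
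$$
\cosh d(\lambda,\nu) + \cosh d(\nu,\mu) = 2 \sinh r \, \sinh d(m,\nu).
$$
Since $q(\lambda,\mu) = 1 + \sinh^2 r$, the minimum defining $w(a)$ is attained, and
\begin{equation} \label{weight}
w(a) = \sinh r \, (\sinh \rho - \sinh r), \qquad \text{where } \rho = \min_{\nu \ne \lambda,\mu} d(m,\nu).
\end{equation}
Thus $a$ is a neck exactly when the closed disc having its lift as a diameter meets no third side.

\begin{lemma} \label{necks}
The necks of $\Sigma$ are simple and pairwise disjoint. The classes of the necks of weight at least $1$ span $h(\Sigma)$.
\end{lemma}

\begin{proof}
Both statements concern one irreducible component at a time, so we may assume that $\Sigma$ is smooth.

Let $p$ be a point on a lift $\tilde a$ of a neck, at distance $s$ from the midpoint. The nearer of $\lambda, \mu$ is at distance $r - s$ from $p$. Any third side is at distance at least $\rho - s > r - s$. So every shortest path from $p$ to the boundary runs along $\tilde a$. If two lifts of necks meet at an interior point, they therefore share a segment, and coincide. If they meet on a side, they coincide because both are perpendicular to it. This proves the first statement.

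For sides $\lambda, \mu$, let $[\lambda,\mu] \in h(\Sigma)$ be the class of the image of any path from $\lambda$ to $\mu$. These classes span $h(\Sigma)$, and
$$
[\lambda,\mu] = [\lambda,\nu] + [\nu,\mu].
$$
We show that $[\lambda,\mu]$ is a sum of classes of necks of weight at least $1$. We use induction on $d(\lambda,\mu)$, which takes finitely many values below any bound.

If $d(\lambda,\mu) = 0$, the class is represented by arbitrarily short paths. A short enough path lies in a given topological collar of $\partial\Sigma$, so the class is zero. If $d(\lambda,\mu) > 0$ and the common perpendicular has weight at least $1$, there is nothing to prove. Otherwise some third side $\nu$ satisfies
$$
q(\lambda,\nu) + q(\nu,\mu) < q(\lambda,\mu) + 1 .
$$
Both terms on the left are at least $1$, so both are less than $q(\lambda,\mu)$. The inductive hypothesis therefore applies to $[\lambda,\nu]$ and $[\nu,\mu]$.
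\end{proof}

To \emph{stretch} a simple orthogeodesic $a$ by $M \in [0,\infty)$, cut along $a$ and sew in the Euclidean rectangle $[0,M] \times [0,1]$, attaching its vertical edges to the two copies of $a$ at constant speed. To stretch by $M = \infty$, attach a strip $[0,\infty) \times [0,1]$ to each copy of $a$, and join the two points at infinity to make a node.

A thin neighbourhood of $a$ is itself conformally a rectangle. To see this, lift $a$ to the segment from $i$ to $ie^{\ell}$ in the upper half plane, where $\ell$ is its length. The coordinate $\ell^{-1} \log z$ identifies the neighbourhood with a rectangle congruent to $[0,\delta] \times [0,1]$, and $a$ runs along the vertical midline at constant speed. Stretching by $M$ just changes the length of this rectangle from $\delta$ to $\delta + M$.

\begin{definition}
For $0 \le t \le 1$, let $R_t(\Sigma)$ be the surface obtained from $\Sigma$ by stretching every neck $a$ by
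\begin{equation} \label{amount}
M(a) = \frac{t\,u(a)}{1 - t\,u(a)} \in [0,\infty], \qquad \text{where } u(a) = \max\bigl(0, \min(1, w(a))\bigr).
\end{equation}
\end{definition}

Formula \eqref{amount} gives $M(a) = 0$ if $a$ is not a neck. By Lemma \ref{necks}, the nodes and necks of $\Sigma$ together form an arc system $A(\Sigma)$. So $R_t(\Sigma)$ is well defined and stable, and it inherits a marking from one of $\Sigma$.

Clearly $R_0(\Sigma) = \Sigma$. For $t < 1$ the topology of the surface does not change. At $t = 1$ the necks of weight at least $1$ become nodes, so $h(R_1(\Sigma)) = 0$ by Lemma \ref{necks}. Thus \eqref{test} gives
$$
R_1(\open) \subset D, \qquad R_t(D) \subset D .
$$
In particular $A(\Sigma)$ fills.

The construction is natural for isomorphisms of surfaces and ignores the labels of the marked points. It is carried out separately on each component of $\Sigma^\circ$, and these components do not change when marked points are joined to make nodes. Hence $R_t$ is $\Gamma(S)$-equivariant and commutes with all the structure maps of the modular operad. The next lemma therefore completes the proof of Proposition \ref{stretch}, and of Theorem \ref{main}.

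\begin{lemma}
The map $\Teich(S) \times [0,1] \to \Teich(S)$, $(\Sigma,t) \mapsto R_t(\Sigma)$, is continuous.
\end{lemma}

\begin{proof}
Let $(\Sigma_k, t_k) \to (\Sigma, t)$, and use a subscript $k$ for quantities attached to $(\Sigma_k,t_k)$. Since the sequence is arbitrary, it is enough to show that $R_{t_k}(\Sigma_k) \to R_t(\Sigma)$ along a subsequence.

\emph{The weights converge.} Let $a$ be a simple orthogeodesic of $\Sigma$, and apply (T1) with $a \in \Delta$. Then $r_k \to r$. Lift $\phi_k$ to the universal covers so that it takes $m$ to $m_k$. The lift has convex image, so it takes distinct sides into distinct sides. Its distortion tends to $1$ on the compact ball of radius $\rho + 2$ about $m$, and so the image of this ball eventually contains the ball of radius $\rho + 1$ about $m_k$. Hence $\rho_k \to \rho$, and $w_k(a) \to w(a)$ by \eqref{weight}.

\emph{Only finitely many arcs are involved.} We have just seen that a neck of $\Sigma$ is a neck of $\Sigma_k$ for large $k$. A node of $\Sigma$ is a node or a very short orthogeodesic of $\Sigma_k$. In the second case it is a neck, because $q \ge 1$ gives $w_k \ge 2 - \cosh^2 r_k$. Thus $A(\Sigma_k) \supset A(\Sigma)$ for large $k$. Since $A(\Sigma)$ cuts $S$ into polygons, which have finitely many diagonals, only finitely many arc systems contain it. Pass to a subsequence on which $A(\Sigma_k)$ is a fixed system $B$.

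Let $B' \subset B$ consist of the arcs which are not nodes of $\Sigma$. By \eqref{amount}, $M_k(a) \to M(a)$ in $[0,\infty]$ for each $a \in B'$.

\emph{The stretched surfaces converge.} Let $X_k$ be the surface obtained from the fixed surface $\Sigma$ by stretching each $a \in B'$ by $M_k(a)$. Away from the nodes we shall construct maps
$$
R_t(\Sigma) \longrightarrow X_k \longrightarrow R_{t_k}(\Sigma_k).
$$

The first map is the identity outside the rectangles around the arcs $a \in B'$. If $M(a) < \infty$, it takes the rectangle of length $\delta + M(a)$ affinely onto the one of length $\delta + M_k(a)$. As $\delta > 0$, the dilatation tends to $1$. If $M(a) = \infty$, we define it only on the first $M_k(a)/2$ units of each of the two attached strips, and on the adjacent parts of $\Sigma$. There it is the evident conformal inclusion. Since $M_k(a) \to \infty$, the domains eventually contain any compact subset of $R_t(\Sigma)^\circ$.

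For the second map, apply (T1) with $\Delta \supset B$. Because $\phi_k$ has constant speed along the arcs of $B'$, it extends by the identity over the rectangles and strips inserted along them. This does not increase its dilatation. The remaining arcs of $B$ lie outside the image of $\phi_k$, so it does not matter how far they have been stretched.

The composites are compatible with the markings, and their dilatation tends to $1$ on every compact subset of $R_t(\Sigma)^\circ$. By (T2), $R_{t_k}(\Sigma_k) \to R_t(\Sigma)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{bll}
I.~Biringer, N.~Lazarovich and A.~Leitner, \emph{On the Chabauty space of $\mathrm{PSL}_2(\mathbb R)$, I: lattices and grafting}, arXiv:2110.14401.

\bibitem{be}
B.~H. Bowditch and D.~B.~A. Epstein, \emph{Natural triangulations associated to a surface}, Topology \textbf{27} (1988), 91--117.

\bibitem{cos1}
K.~Costello, \emph{The $A_\infty$ operad and the moduli space of curves}, arXiv:math/0402015.

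\bibitem{cos2}
K.~Costello, \emph{A dual version of the ribbon graph decomposition of moduli space}, Geom. Topol. \textbf{11} (2007), 1637--1652; arXiv:math/0601130.

\bibitem{devadoss}
S.~L. Devadoss, \emph{Tessellations of moduli spaces and the mosaic operad}, Contemp. Math. \textbf{239} (1999), 91--114.

\bibitem{gabriel}
K.~R. Gabriel and R.~R. Sokal, \emph{A new statistical approach to geographic variation analysis}, Systematic Zoology \textbf{18} (1969), 259--278.

\bibitem{gk}
E.~Getzler and M.~M. Kapranov, \emph{Modular operads}, Compositio Math. \textbf{110} (1998), 65--126.

\bibitem{gian}
J.~Giansiracusa, \emph{The framed little 2-discs operad and diffeomorphisms of handlebodies}, J. Topol. \textbf{4} (2011), 919--941; arXiv:1008.3272.

\bibitem{harer}
J.~L. Harer, \emph{The virtual cohomological dimension of the mapping class group of an orientable surface}, Invent. Math. \textbf{84} (1986), 157--176.

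\bibitem{hatcher}
A.~Hatcher, \emph{On triangulations of surfaces}, Topology Appl. \textbf{40} (1991), 189--194.

\bibitem{hensel}
S.~W. Hensel, \emph{Iterated grafting and holonomy lifts of Teichm\"uller space}, arXiv:0802.3290.

\bibitem{hk}
J.~H. Hubbard and S.~Koch, \emph{An analytic construction of the Deligne--Mumford compactification of the moduli space of curves}, J. Differential Geom. \textbf{98} (2014), 261--313; arXiv:1301.0062.

\bibitem{kontsevich}
M.~Kontsevich, \emph{Feynman diagrams and low-dimensional topology}, First European Congress of Mathematics, Vol.~II, Progr. Math. \textbf{120}, Birkh\"auser, 1994, 97--121.

\bibitem{liu}
C.-C.~M. Liu, \emph{Moduli of $J$-holomorphic curves with Lagrangian boundary conditions and open Gromov--Witten invariants for an $S^1$-equivariant pair}, arXiv:math/0210257.

\bibitem{mondello}
G.~Mondello, \emph{A criterion of convergence in the augmented Teichm\"uller space}, Bull. Lond. Math. Soc. \textbf{41} (2009), 733--746. Numbering follows arXiv:0802.2011.

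\bibitem{mondello2}
G.~Mondello, \emph{Riemann surfaces with boundary and natural triangulations of the Teichm\"uller space}, arXiv:0804.0605.

\bibitem{penner}
R.~C. Penner, \emph{The decorated Teichm\"uller space of punctured surfaces}, Comm. Math. Phys. \textbf{113} (1987), 299--339.

\bibitem{toussaint}
G.~T. Toussaint, \emph{The relative neighbourhood graph of a finite planar set}, Pattern Recognition \textbf{12} (1980), 261--268.

\end{thebibliography}

\end{document}
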